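\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Mink}{\mathbf{M}^{3}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cayley Conditions on the Hyperboloid]{An Elementary Proof of the Cayley
Conditions for Billiards on the Hyperboloid of One Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

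\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gasiorek and Radnovi\'c which characterizes
the periodic billiard trajectories in collared and transverse ellipses on the
one-sheeted hyperboloid in Minkowski space. The reflection law is written as a
three-term recurrence, and the Poncelet property and the Cayley determinants are read
off from its $2\times2$ transfer matrix. No elliptic curves, Abelian integrals or
earlier closure theorems are used. One argument covers both types of ellipse, all
three causal types of trajectory, degenerate caustics, and impacts at points where
the boundary is light-like.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A billiard trajectory inside a conic stays tangent to a second, confocal conic, its
caustic. By the theorem of Poncelet, the caustic alone decides whether the trajectory
closes, and Cayley \cite{C} expressed the answer as the vanishing of a Hankel
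determinant.

Building on \cite{MV,V}, Gasiorek and Radnovi\'c \cite{GR} established such results
on the hyperboloid of one sheet with its Lorentzian metric. Their main theorem is the
Cayley-type criterion \cite[Theorems 5.6 and 5.8]{GR}. Its proof passes through a
$3\times3$ Lax pair, Jacobi coordinates, six geometric cases, the Abel map, and spaces
of meromorphic functions on an elliptic curve. One can shorten this by projecting
centrally and quoting Cayley's theorem for two plane conics, but the difficulty then
lies in that theorem. Its proof by Griffiths and Harris \cite{GH} uses points of
finite order on an elliptic curve, and its proof by Lebesgue \cite{L} uses pencils of
conics and the geometry of a plane cubic.

The proof given here needs only $2\times2$ matrices and polynomials in one variable.
For a closed trajectory, the transfer matrix over a period commutes with a fixed
matrix, and taking its determinant gives a Pell equation. Conversely, a solution of
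the Pell equation gives a matrix which must be the transfer matrix up to a constant
factor, because their quotient is polynomial and bounded. Cayley's determinant is the
condition for the Pell equation to be solvable.

Several ingredients are known. Lax matrices of the kind used below appear for the
discrete Heisenberg model on a light-like cone and for pseudo-Euclidean billiards in
\cite{J,JJ}, following \cite{MV}. The relations between their entries are those of the
continued fraction of the square root of a quartic, see \cite{Ho}. Abel \cite{A}
related such fractions to the Pell equation, and Halphen \cite{Ha} related them to
Poncelet polygons; see also \cite{BZ,D}. Polynomial forms of Cayley's condition are
given in \cite{RR,DR} and, for the present billiard, in \cite{DGR}. In those three
papers they are deduced from the algebro-geometric periodicity conditions. What we add
is the direct passage between closed trajectories and the Pell equation, in
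Lemma~\ref{Recognition} and Theorem~\ref{PellThm}.

Section \ref{Conics} fixes notation and encodes the confocal family in one bilinear
form. Section \ref{Reflection} turns the reflection law into a recurrence. In Section
\ref{Matrices} we study its transfer matrix and obtain the caustic and Liouville
integrability. Section \ref{Closure} proves the main result, Theorem \ref{CayleyThm},
and the Poncelet property. Section \ref{Examples} contains examples and recovers the
divisor conditions of \cite{GR}.

\section{Confocal Conics on the Hyperboloid of One Sheet}\label{Conics}

Let $\Mink$ denote $\RR^3$ with the form
$\ip{x}{y}=\sum_{i=0}^2J_ix_iy_i$, where $-J_0=J_1=J_2=1$, and let $\Hyp$ be the
surface $\ip{x}{x}=1$. The geodesics of $\Hyp$ lie in planes $w^\perp$ through the
origin, and the light-like ones are those with $\ip{w}{w}=0$. For
$A=\diag(a_0,a_1,a_2)$, the cones
\begin{equation}\label{Family}
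\ip{(A-\lambda I)^{-1}x}{x}=0
\end{equation}
cut out on $\Hyp$ the \emph{confocal conics} $\Con_\lambda$.

\begin{defn}[\cite{GR}]
The conic $\Con_0$ is a \emph{collared $\Hyp$-ellipse} if $0<a_0<a_1<a_2$, and a
\emph{transverse $\Hyp$-ellipse} if $a_1<0<a_0<a_2$. Its \emph{planes of symmetry}
are the planes $x_i=0$.
\end{defn}

We assume throughout that $\Con_0$ is of one of these two types. The plane $w^\perp$
touches the cone \eqref{Family} exactly when $\ip{(A-\lambda I)w}{w}=0$. Accordingly,
the \emph{caustic parameter} of this plane, and of a geodesic in it, is
\[
\nu=\ip{Aw}{w}/\ip{w}{w}.
\]
We allow the degenerate values $\nu=a_i$, and the value $\nu=\infty$ of light-like
geodesics.

It is convenient to invert all parameters. Put
\[
S=A^{-1}=\diag(s_0,s_1,s_2),\qquad (x,y)=\ip{Sx}{y},\qquad
f(z)=\prod_{i=0}^2(z-s_i),
\]
so that $\Con_0$ lies on the cone $(x,x)=0$. Define a symmetric bilinear form with
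values in $\RR[z]$ by
\begin{equation}\label{Gdef}
G(x,y)=f(z)\,\bigl((zI-S)^{-1}x,y\bigr)=\sum_{i=0}^2\omega_i(z)\,x_iy_i,
\qquad \omega_i(z)=\frac{J_is_if(z)}{z-s_i}.
\end{equation}
At $z=s_i$ only the $i$-th term of this sum survives. Let $x\times y$ be the vector
whose $l$-th coordinate is $J_l(x_iy_j-x_jy_i)$, for $(i,j,l)$ a cyclic permutation
of $(0,1,2)$. It is orthogonal in $\Mink$ to $x$ and $y$.

\begin{lemma}\label{Glemma}
Let $x,y\in\Mink$.
\begin{enumerate}[(i)]
\item If $(x,y)=0$ and $b$ is a linear polynomial, then $G(b(S)x,y)=b(z)G(x,y)$.
\item If $(x,x)=0$, then $G(x,x)=\ip{Sx}{Sx}\,z+\ip{x}{x}\det S$.
\item If $(x,x)=(y,y)=0$ and $(x,y)=1$, then $G(x,y)$ is a monic quadratic, the plane
spanned by $x,y$ has a caustic parameter $\nu\neq0$, and
\[
G(x,y)^2-G(x,x)G(y,y)=(z-1/\nu)f(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $G(Sx,y)=zG(x,y)-f(z)(x,y)$. The expansion
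\[
G(x,y)=f(z)\bigl((x,y)z^{-1}+(Sx,y)z^{-2}+\cdots\bigr)
\]
gives the leading terms in (ii) and (iii), and setting $z=0$ in \eqref{Gdef} gives the
constant term in (ii). For distinct $i,j,l$ we have
$-\omega_i\omega_j=J_l(a_lz-1)f(z)\det S$. Hence Lagrange's identity reads, for any
$x,y$ and $w=x\times y$,
\begin{equation}\label{Lagrange}
\begin{split}
G(x,y)^2-G(x,x)G(y,y)&=-\sum_{i<j}\omega_i\omega_j(x_iy_j-x_jy_i)^2\\
&=\bigl(\ip{Aw}{w}z-\ip{w}{w}\bigr)f(z)\det S.
\end{split}
\end{equation}
In (iii) the left side is a monic quartic, so $\ip{Aw}{w}\det S=1$ and the claim
follows.
\end{proof}

\section{The Reflection Law on $\Hyp$}\label{Reflection}

We treat the three billiard tables of \cite{GR}: the inside of the transverse
$\Hyp$-ellipse, meaning the compact domain it bounds in $x_2>0$; the inside
$(x,x)\geq0$ of the collared $\Hyp$-ellipse; and its outside $(x,x)\leq0$.

The normal to $\Con_0$ at a point $p$, within the tangent plane $p^\perp$ of $\Hyp$,
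is $Sp$. We call $p$ \emph{regular} if $\ip{Sp}{Sp}\neq0$, and \emph{singular}
otherwise. At a regular point the velocity is reflected by
\[
u\mapsto u-2\frac{\ip{u}{Sp}}{\ip{Sp}{Sp}}\,Sp.
\]
At a singular point the particle goes back along the incoming segment, and this counts
as two reflections. This is the usual convention, see \cite{KT},
\cite[Section 2.3]{DGR} and the proof of \cite[Theorem 5.5]{GR}. The collared
$\Hyp$-ellipse has no singular points, since on it
$\ip{Sx}{Sx}=s_1(s_1-s_0)x_1^2+s_2(s_2-s_0)x_2^2<0$.

A \emph{trajectory} is recorded by the infinite sequence $p_0,p_1,\dots$ of its
vertices. As in \cite{GR}, we require $p_{k+1}\neq\pm p_k$. The segment from $p_k$ to
$p_{k+1}$ does not reach the boundary point $-p_k$, so it consists of the nonnegative
combinations of $p_k$ and $p_{k+1}$ lying on $\Hyp$. Thus two consecutive vertices
determine all later ones. Let $n_r$ be the number of reflections at $p_1,\dots,p_r$,
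singular vertices being counted twice.

\begin{defn}
A trajectory is \emph{$n$-periodic} if, for some $r\geq1$ with $n_r=n$, we have
$p_{k+r}=p_k$ for all $k$. It is \emph{projectively $n$-periodic} if, for some such
$r$, we have $p_r=\pm p_0$ and $p_{r+1}=\pm p_1$. Periods need not be minimal.
\end{defn}

\begin{lemma}\label{Signs}
The two notions agree, except for odd $n$ inside the collared $\Hyp$-ellipse. In that
case no trajectory is $n$-periodic, and projective $n$-periodicity means that
$p_{k+n}=-p_k$ for all $k$.
\end{lemma}

\begin{proof}
The coordinate $x_2$ does not vanish inside the transverse $\Hyp$-ellipse, and $x_0$
does not vanish outside the collared one. On these tables both signs in the definition
are therefore $+$. Inside the collar, $(x,x)>0$ on each open segment, so
$(p_k,p_{k+1})>0$. For $x,y\in\Con_0$ the Cauchy--Schwarz inequality gives
$|s_1x_1y_1+s_2x_2y_2|\leq s_0|x_0y_0|$, so $(x,y)>0$ forces $x_0y_0<0$. Hence the
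sign of $x_0$ alternates along the vertices, and both signs in the definition equal
$(-1)^n$. It remains to note that $x\mapsto-x$ is an isometry of the collar.
\end{proof}

A nondegenerate form on $\RR^3$ cannot vanish identically on a plane, so
$(p_k,p_{k+1})\neq0$ on every table. We may thus choose, one after another, real
multiples $v_k$ of $p_k$ with
\[
(v_k,v_k)=0,\qquad (v_k,v_{k+1})=1.
\]
Put
\[
P_k=G(v_k,v_{k+1}),\qquad Q_k=G(v_k,v_k).
\]
By Lemma \ref{Glemma}, $P_k$ is a monic quadratic, while $Q_k$ has degree one if $p_k$
is regular and is a nonzero constant if $p_k$ is singular.

\begin{prop}\label{Recurrence}
For each $k\geq1$ there is a real polynomial $b_k$, of degree one if $p_k$ is regular
and of degree two if $p_k$ is singular, such that
\begin{gather}
v_{k+1}+v_{k-1}=b_k(S)v_k,\label{VectorRec}\\
P_k+P_{k-1}=b_kQ_k,\qquad Q_{k+1}-Q_{k-1}=b_k(P_k-P_{k-1}).\label{PolyRec}
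\end{gather}
\end{prop}

\begin{proof}
Let $p_k$ be regular, and let $\pi$ be the orthogonal projection of $\Mink$ onto
$v_k^\perp$. The two segments at $p_k$ are tangent to $\pi v_{k-1}$ and $\pi v_{k+1}$,
and $\ip{\pi v_{k\pm1}}{Sv_k}=(v_{k\pm1},v_k)=1$. The reflection of $\pi v_{k-1}$ is
$\pi v_{k-1}-\beta Sv_k$, with $\beta=2/\ip{Sv_k}{Sv_k}$. It is parallel to
$\pi v_{k+1}$ and its product with $Sv_k$ is $-1$, so it equals $-\pi v_{k+1}$. Thus
$v_{k+1}+v_{k-1}=\beta Sv_k+\alpha v_k$ for some $\alpha$, which is \eqref{VectorRec}.
Now pair \eqref{VectorRec} under $G$ with $y=v_k$ and with $y=v_{k+1}-v_{k-1}$. In
both cases $(v_k,y)=0$, so Lemma \ref{Glemma}(i) gives \eqref{PolyRec}.

Let $p_k$ be singular. Then $v_{k+1}=v_{k-1}$, and $b_k=2P_k/Q_k$ satisfies
\eqref{PolyRec}. Evaluating \eqref{Gdef} at $s_i$, where $Q_k\neq0$, shows that
$b_k(s_i)$ is twice the ratio of the $i$-th coordinates of $v_{k+1}$ and $v_k$. This
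is \eqref{VectorRec}.
\end{proof}

\section{Matrix Polynomials and Integrability}\label{Matrices}

As in the theory of continued fractions (compare \cite[Section 3]{Ho}), we introduce
\[
L_k=\begin{pmatrix}-P_k&Q_k\\-Q_{k+1}&P_k\end{pmatrix},\qquad
M_k=\begin{pmatrix}0&1\\-1&b_k\end{pmatrix},\qquad T_r=M_r\cdots M_1.
\]
The relations \eqref{PolyRec} say precisely that $L_kM_k=M_kL_{k-1}$. Since
$n_r=\sum_{k=1}^r\deg b_k$, the \emph{transfer matrix} $T_r$ satisfies
\begin{equation}\label{Transfer}
L_rT_r=T_rL_0,\qquad \det T_r=1,\qquad
\lim_{z\to\infty}z^{-n_r}T_r=\diag(0,\theta_r),
\end{equation}
where $\theta_r\neq0$ is the product of the leading coefficients of $b_1,\dots,b_r$.

\begin{theorem}\label{Caustic}
All segments of a trajectory have the same caustic parameter $\nu$. With
$\kappa=1/\nu\in\RR$, for every $k$,
\[
P_k^2-Q_kQ_{k+1}=R,\qquad\text{where } R(z)=(z-\kappa)f(z).
\]
\end{theorem}

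\begin{proof}
By \eqref{Transfer}, $\det L_k$ does not depend on $k$. Apply Lemma \ref{Glemma}(iii).
\end{proof}

Light-like trajectories are those with $\kappa=0$, and need no separate treatment.
The next statement is not used in the sequel.

\begin{prop}
The billiard is integrable in the sense of Liouville, with integrals
$H=\frac12\ip{\dot p}{\dot p}$ and $\mathcal I=\ip{Aw}{w}$, where $w=p\times\dot p$.
\end{prop}

\begin{proof}
Along a geodesic $\ddot p$ is parallel to $p$, so $w$ is constant and $\mathcal I$
Poisson commutes with $H$. At the boundary, the coefficient of $z^4$ in
\eqref{Lagrange} gives $\mathcal I\det S=\ip{Sp}{\dot p}^2$, so reflections preserve
$\mathcal I$ as well as $H$. At $p=(0,0,1)$, $\dot p=(\alpha,\beta,0)$ we have
$2H=\beta^2-\alpha^2$ and $\mathcal I=a_1\alpha^2-a_0\beta^2$. As $a_0\neq a_1$, the
two analytic functions are independent almost everywhere.
\end{proof}

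The following lemma recognizes a transfer matrix by its growth at infinity.

\begin{lemma}\label{Recognition}
Let $\Delta,q$ be real polynomials with leading coefficients of the same sign, such
that $\Delta^2-Rq^2=1$ and $\deg\Delta=n\geq1$. Then $n_r=n$ for some $r$, and
\[
T_r=\diag(c,c^{-1})\,(\Delta I+qL_0)
\]
for a constant $c\neq0$.
\end{lemma}

\begin{proof}
Take the least $r$ with $n_r\geq n$, and put $N=\Delta I+qL_0$. Since
$\det N=\Delta^2-Rq^2=1$, the matrix $K=T_rN^{-1}$ has polynomial entries and
determinant $1$.

Let $z\to+\infty$ and $Y=\sqrt{R(z)}\sim z^2$. Using $Q_kQ_{k+1}=(P_k-Y)(P_k+Y)$, we
find
\[
L_kW_k=W_k\diag(-Y,Y),\qquad
W_k=I+\frac1{P_k+Y}\begin{pmatrix}0&Q_k\\Q_{k+1}&0\end{pmatrix}\longrightarrow I.
\]
By \eqref{Transfer}, $W_r^{-1}T_rW_0$ commutes with $\diag(-Y,Y)$. It is therefore a
diagonal matrix $\diag(\rho_-,\rho_+)$, and \eqref{Transfer} also gives
$\rho_+\sim\theta_rz^{n_r}$ and $\rho_-\rho_+\to1$. On the other hand,
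$W_0^{-1}NW_0=\diag(\tau^{-1},\tau)$ with $\tau=\Delta+qY\sim2\Delta$. Hence, for some
$c\neq0$,
\[
K=W_r\diag(\rho_-\tau,\ \rho_+/\tau)\,W_0^{-1},\qquad
\rho_-\tau\sim cz^{n-n_r},\qquad \rho_+/\tau\sim c^{-1}z^{n_r-n}.
\]

Suppose $n_r>n$. Then $n_r=n+1$ and $p_r$ is singular, so $Q_r$ is constant and the
first row of $W_r$ is $(1,O(z^{-2}))$. The first row of $K$ then tends to zero. Being
polynomial, it vanishes, which contradicts $\det K=1$. So $n_r=n$, and the polynomial
matrix $K$ equals its limit $\diag(c,c^{-1})$.
\end{proof}

\section{Pell's Equation, Cayley's Condition, and Closed Trajectories}\label{Closure}

The trajectory is recovered from these matrices at the three points $z=s_i$. Let
$\xi_k^i\in\RR^2$ be the column formed by the $i$-th coordinates of $v_k$ and
$v_{k+1}$. Then
\begin{equation}\label{AtRoots}
T_r(s_i)\,\xi_0^i=\xi_r^i,\qquad L_0(s_i)\,\xi_0^i=0.
\end{equation}
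The first relation is \eqref{VectorRec}. For the second, if
$\xi_0^i=(\alpha,\beta)^{\mathsf T}$, then \eqref{Gdef} gives
$L_0(s_i)=\omega_i(s_i)\left(\begin{smallmatrix}-\alpha\beta&\alpha^2\\
-\beta^2&\alpha\beta\end{smallmatrix}\right)$.

Because $(v_k,v_{k+1})=1$, the conditions $p_r=\pm p_0$, $p_{r+1}=\pm p_1$ mean that
$v_r=cv_0$ and $v_{r+1}=c^{-1}v_1$ for some $c\neq0$, that is,
\begin{equation}\label{Closed}
\xi_r^i=C\xi_0^i\quad(i=0,1,2),\qquad C=\diag(c,c^{-1}).
\end{equation}
Given $n\geq1$, factor $R=eg$ as follows:
\[
e=1,\quad g=(z-\kappa)f\quad(n\text{ even});\qquad\quad
e=z-\kappa,\quad g=f\quad(n\text{ odd}).
\]

\begin{theorem}\label{PellThm}
A trajectory not contained in a plane of symmetry is projectively $n$-periodic if and
only if there are real polynomials $U,V$ and a constant $\gamma\neq0$ with
\begin{equation}\label{Pell}
eU^2-gV^2=\gamma,\qquad \deg(gV^2)=n.
\end{equation}
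\end{theorem}

\begin{proof}
Assume \eqref{Pell}. The polynomials
\[
\Delta=\frac{2gV^2}{\gamma}+1=\frac{2eU^2}{\gamma}-1,\qquad q=\pm\frac{2UV}{\gamma}
\]
satisfy the hypotheses of Lemma \ref{Recognition} for one choice of the sign. So
$T_r=C(\Delta I+qL_0)$ with $n_r=n$ and $C=\diag(c,c^{-1})$. As $f$ divides $g$, we
have $\Delta(s_i)=1$, and \eqref{AtRoots} yields \eqref{Closed}.

Conversely, assume \eqref{Closed} with $n_r=n$. Then $L_r=CL_0C^{-1}$, so
$N=C^{-1}T_r$ commutes with $L_0$ by \eqref{Transfer}. Since $L_0$ is a nonscalar
$2\times2$ matrix over the field $\RR(z)$, we can write $N=\Delta I+qL_0$ with
$\Delta,q\in\RR(z)$. Here $\Delta=\frac12\tr N$ is a polynomial of degree $n$ by
\eqref{Transfer}, and $\det N=1$ reads
\begin{equation}\label{Unit}
(\Delta+1)(\Delta-1)=(z-\kappa)fq^2.
\end{equation}
No $\xi_0^i$ is zero, for otherwise \eqref{AtRoots} would put the whole trajectory in
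the plane $x_i=0$. Also $N(s_i)\xi_0^i=\xi_0^i$ and $\det N=1$, so both eigenvalues of
$N(s_i)$ equal $1$. Thus $\Delta(s_i)=1$, and $f$ divides $\Delta-1$.

It follows that $\Delta+1$ is coprime to $\Delta-1$ and to $f$. By \eqref{Unit}, its
complex roots other than $\kappa$ have even multiplicity, and so the multiplicity of
$\kappa$ has the parity of $n$. Hence $\Delta+1=\mu eU^2$ for a real polynomial $U$
and a constant $\mu\neq0$. Then \eqref{Unit} gives $\Delta-1=\mu gV^2$ with
$V=q/(\mu U)$. The rational function $V$ is a polynomial, because $(g/f)V^2$ is a
polynomial and $g/f$ has no multiple root. Subtracting, we obtain \eqref{Pell} with
$\gamma=2/\mu$.
\end{proof}

It remains to decide when \eqref{Pell} is solvable. This is a standard argument with
Pad\'e approximants (compare \cite{RR,DR}), which we give in full. For large $z$ write
\[
F(z)=\frac{\sqrt{R(z)}}{e(z)}=(\text{polynomial})+\sum_{j\geq1}h_jz^{-j}.
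\]

\begin{lemma}\label{Pade}
Let $n\geq3$ and $d=\lfloor(n-1)/2\rfloor$. Then \eqref{Pell} is solvable if and only
if $\det(h_{i+j-1})_{i,j=1}^d=0$.
\end{lemma}

\begin{proof}
The degree condition in \eqref{Pell} says that $\deg V=d-1$. For
$V=\sum_{j=1}^dV_jz^{j-1}$ and $i\geq1$, the coefficient of $z^{-i}$ in $FV$ is
$\sum_jh_{i+j-1}V_j$. So the determinant vanishes exactly when there are real
polynomials $U,V$ with
\begin{equation}\label{Approx}
V\neq0,\qquad\deg V\leq d-1,\qquad U-FV=O(z^{-d-1}).
\end{equation}
We use the identity
\[
eU^2-gV^2=e(U+FV)\cdot(U-FV),
\]
in which $e(U+FV)\sim2z^2V$ whenever $U\sim FV$.

If \eqref{Approx} holds, the polynomial $eU^2-gV^2$ is $O(z^{\deg V-d+1})$. It is not
zero, because $R=eg$ has a simple root and so is not the square of a rational
function. Hence it is a nonzero constant and $\deg V=d-1$. If \eqref{Pell} holds, we
choose the sign of $U$ so that $U\sim FV$, and the identity gives \eqref{Approx}.
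\end{proof}

\begin{theorem}\label{CayleyThm}
Take a trajectory inside the transverse $\Hyp$-ellipse, or inside or outside the
collared $\Hyp$-ellipse, with caustic parameter $\nu$. The values
$\nu\in\{a_0,a_1,a_2,\infty\}$ are allowed. Put $\Pi(X)=\prod_{i=0}^2(1-X/a_i)$, and
expand at $X=0$:
\[
\sqrt{\Pi(X)(1-X/\nu)}=\sum_{j\geq0}B_jX^j,\qquad
\sqrt{\frac{\Pi(X)}{1-X/\nu}}=\sum_{j\geq0}D_jX^j.
\]
The trajectory is $2$-periodic if and only if it lies in a plane of symmetry. If it
does not, the following hold.
\begin{enumerate}[(i)]
\item For $n=2m\geq4$, it is $n$-periodic if and only if
\begin{equation}\label{EvenCayley}
\det\begin{pmatrix}
B_3&B_4&\cdots&B_{m+1}\\
B_4&B_5&\cdots&B_{m+2}\\
\vdots&\vdots&&\vdots\\
B_{m+1}&B_{m+2}&\cdots&B_{2m-1}
\end{pmatrix}=0.
\end{equation}
\item For $n=2m+1\geq3$, inside the transverse or outside the collared
$\Hyp$-ellipse, it is $n$-periodic if and only if
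\begin{equation}\label{OddCayley}
\det\begin{pmatrix}
D_2&D_3&\cdots&D_{m+1}\\
D_3&D_4&\cdots&D_{m+2}\\
\vdots&\vdots&&\vdots\\
D_{m+1}&D_{m+2}&\cdots&D_{2m}
\end{pmatrix}=0.
\end{equation}
Inside the collared $\Hyp$-ellipse there are no odd periods, and \eqref{OddCayley}
holds if and only if $p_{k+n}=-p_k$ for all $k$. The trajectory is then
$2n$-periodic.
\item A light-like trajectory has only even periods. They are given by
\eqref{EvenCayley}, where now $\sum B_jX^j=\sqrt{\Pi(X)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n=2$, equation \eqref{Pell} has no solution, since $\deg g=4$. So a $2$-periodic
trajectory lies in a plane of symmetry. Conversely, such a plane contains at most two
lines of the cone $(x,x)=0$, so a trajectory in it has $p_{k+2}=\pm p_k$. Its vertices
are regular: if one coordinate of $x$ vanishes, the equations
$\sum J_is_ix_i^2=\sum J_is_i^2x_i^2=0$ force $x=0$. By Lemma \ref{Signs} it is
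$2$-periodic.

For $n=2m$ we have $F=z^2\sum B_jz^{-j}$, so $h_j=B_{j+2}$ and $d=m-1$. For $n=2m+1$
we have $F=z\sum D_jz^{-j}$, so $h_j=D_{j+1}$ and $d=m$. Parts (i) and (ii) now follow
from Theorem \ref{PellThm} and Lemmas \ref{Pade} and \ref{Signs}.

Finally, a light-like segment belongs to one of the two families of rulings of $\Hyp$.
A regular reflection has no light-like eigenvector, so it changes the family. A
singular one keeps the family and counts twice. Hence all periods are even, and (iii)
is the case $\nu=\infty$ of (i).
\end{proof}

\begin{remark}
This is the content of Theorems 5.6 and 5.8 and of the first paragraph of Remark 5.7
in \cite{GR}. The series with coefficients $B_j$, $D_j$, $E_j$ used there differ from
ours by nonzero constant factors, which do not affect the vanishing of the
determinants. The indices in \eqref{OddCayley} are those of the restatement in
\cite[Section 2.3]{DGR}; the arXiv text of \cite{GR} has $D_m$ in place of $D_{m+1}$
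in the corners.
\end{remark}

The criteria involve the trajectory only through $\nu$, and a trajectory in the plane
$x_i=0$ has $\nu=a_i$. This gives the Poncelet property.

\begin{cor}
On a given table, if one trajectory with caustic parameter
$\nu\notin\{a_0,a_1,a_2\}$ is $n$-periodic, then so is every trajectory with that
parameter. For $\nu=a_i$ the same holds among the trajectories not contained in a
plane of symmetry.
\end{cor}

\section{Consequences and Examples}\label{Examples}

\subsection{Small Periods from the Pell Equation}
For $n=3$ and $n=4$ we may take $V=1$ in \eqref{Pell}, and no series needs to be
expanded. The results agree with \cite[Section 6.3]{GR}.

\begin{example}[Period 3]
Put $t=z-\kappa$ and write $f=t^3-\sigma_1t^2+\sigma_2t-\sigma_3$, where the
$\sigma_j$ are the elementary symmetric functions of the numbers $1/a_i-1/\nu$. The
equation $tU^2-f=\gamma$ says that $t^2-\sigma_1t+\sigma_2$ is a square, that is,
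$\sigma_1^2=4\sigma_2$.
\end{example}

\begin{example}[Period 4]
The equation $R=U^2-\gamma$ says that $R$ is a product of two monic quadratics which
differ by a constant. Equivalently, its roots form two pairs with equal sums:
\[
\frac1\nu=\frac1{a_i}+\frac1{a_j}-\frac1{a_l},\qquad\{i,j,l\}=\{0,1,2\}.
\]
For the transverse $\Hyp$-ellipse with $A=\diag(3,-3,6)$, one solution is $\nu=-6$.
The quadrilateral of \cite[Section 6.2]{GR} has this caustic. For it we may take
\[
v_0,\,v_2=(\mp1,0,\sqrt2),\qquad v_1,\,v_3=(0,\pm3,3\sqrt2).
\]
Then $b_1=b_3=\frac43(z+\frac13)$ and $b_2=b_4=-36(z-\frac13)$, so
\[
\tr T_4-2=b_1b_2(b_1b_2-4)
=48^2\bigl(z^2-\tfrac19\bigr)\bigl(z^2-\tfrac1{36}\bigr)=48^2R,
\]
as in the proof of Theorem \ref{PellThm}. The chord between the singular points
$(\sqrt3,1,\sqrt8)/\sqrt6$ and $(-\sqrt3,-1,\sqrt8)/\sqrt6$ also has $\nu=-6$. It is a
closed trajectory with two vertices and four reflections, lying in no plane of
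symmetry. So Theorem \ref{CayleyThm} would fail if singular vertices were counted
once.
\end{example}

\subsection{The Divisor Conditions}
The elliptic curve played no part in the proof, but the conditions of
\cite[Theorem 5.5]{GR} can be read off from it. Let $\nu\notin\{a_0,a_1,a_2,\infty\}$
and $n\geq3$. The substitution $X=1/z$ identifies the curve $Y^2=R(z)$ with the one
used there. Let $\infty_\pm$ be its points with $Y\sim\pm z^2$, and $\mathsf P$ its
point over $z=\kappa$. If \eqref{Pell} holds with $U\sim FV$, then
$(U-YV/e)(U+YV/e)=\gamma/e$, so the function $U-YV/e$ has divisor
\[
m(\infty_+-\infty_-)\quad(n=2m),\qquad\quad
(m+1)\infty_+-m\,\infty_--\mathsf P\quad(n=2m+1).
\]
Conversely, split a function with this divisor into its even and odd parts under
$Y\mapsto-Y$. This writes it as $U-YV/e$ with complex polynomials $U,V$, and its orders
at $\infty_\pm$ give \eqref{Approx}, so the determinant in Lemma \ref{Pade} vanishes.
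Thus \eqref{EvenCayley} and \eqref{OddCayley} hold exactly when the respective
divisors are principal.

\end{document}
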